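\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sym}{\mathrm{Sym}}
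\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}

\title{\sc The Deligne conjecture for $n$-fold monoidal abelian categories, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
The generalized Deligne conjecture predicts that $\RHom(e,e)$ is an $E_{n+1}$-algebra when $e$ is the unit of an $n$-fold monoidal abelian category. We prove it for all $n$, over any commutative ring, with no non-degeneracy assumption on the interchange maps.

Our main result is a converse. Over any field, every connected $E_{n+1}$-algebra without cohomology in degrees $1,\dots,n-2$ arises in this way, from a Grothendieck category with exact products. In particular, every connected $E_3$-algebra comes from a braided abelian category. The range is sharp, because classes of degree at most $n-2$ turn out to be always central for the bracket. In characteristic $0$ this centrality is the only restriction on a connected algebra $\Ext^\bullet(e,e)$.}
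\end{center}}

\section*{\sc Introduction}
The results are stated in Section \ref{s01}. Section \ref{s02} gives some consequences and a comparison with earlier work, and Section \ref{s03} outlines the proofs.

\subsection{\sc The Main Theorem}\label{s01}
Let $k$ be a commutative ring, and let $\cM$ be a $k$-linear abelian category which is $n$-fold monoidal in the sense of [BFSV]. Thus $\cM$ has $n$ bilinear monoidal products $\otimes_1,\dots,\otimes_n$ with a common unit $e$. They are related by interchange maps, which need not be invertible (see Appendix \ref{appA}).

The {\it generalized Deligne conjecture} is the problem for which the monoidal resolutions of [Sh1] were designed. It says that $\RHom_\cM(e,e)$ is an algebra over the operad $E_{n+1}$ of little $(n+1)$-cubes, provided the products are weakly compatible with the exact structure. We use the following form of this proviso.

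\begin{defn}\label{weak}
The category $\cM$ is {\it weakly compatible} if it is given a full additive subcategory $\cE$, containing $e$ and closed under the products, such that:
\begin{itemize}
\item[(i)] the bounded complexes over $\cE$ which are acyclic in $\cM$ are stable under $X\otimes_i-$ and $-\otimes_iX$, for all $X\in\cE$ and all $i$,
\item[(ii)] the quotient of $K^b(\cE)$ by these complexes maps fully faithfully to $D^b(\cM)$.
\end{itemize}
\end{defn}

When the products are exact, we always take $\cE=\cM$. For bimodules over an algebra over a field, one takes the bimodules which are flat on each side.

\begin{theorem}\label{thdel}
Let $\cM$ be a weakly compatible $n$-fold monoidal abelian category over a commutative ring $k$. Then $\RHom_\cM(e,e)$ is naturally an $E_{n+1}$-algebra over $k$, whose underlying associative product is the Yoneda product.
\end{theorem}

We call it the {\it Deligne algebra} of $\cM$. The proof of Theorem \ref{thdel} is short. Most of the paper concerns the opposite question: which $E_{n+1}$-algebras are Deligne algebras?

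An algebra $A$ over a field $k$ is called {\it connected} if $H^{i}(A)=0$ for $i<0$ and $H^0(A)=k$.

\begin{theorem}[Main Theorem]\label{thmain}
Let $k$ be a field of any characteristic, and let $n\ge1$. Let $A$ be a connected $E_{n+1}$-algebra over $k$ with $H^i(A)=0$ for $1\le i\le n-2$. There is a $k$-linear $n$-fold monoidal category $\cM$ such that:
\begin{itemize}
\item[1.] $\cM$ is a Grothendieck abelian category, and its products are exact and commute with direct sums in each variable,
\item[2.] the Deligne algebra of $\cM$ is equivalent to $A$ as an $E_{n+1}$-algebra.
\end{itemize}
For $n=2$ there is also a braided monoidal category with these properties. Likewise, every connected $E_\infty$-algebra is the Deligne algebra of a symmetric monoidal category satisfying 1.
\end{theorem}

For $n=1,2$ the vanishing hypothesis is empty. For $n\ge3$ it cannot be dropped, since Deligne algebras obey an identity which does not follow from the $E_{n+1}$-structure. Recall that the cohomology of an $E_{n+1}$-algebra carries a bracket $[-,-]$ of degree $-n$.

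\begin{theorem}\label{thvan}
Let $\cM$ be as in Theorem \ref{thdel}. If $y\in\Ext_\cM^m(e,e)$ and $m\le n-2$, then $[y,x]=0$ for all $x\in\Ext^\bullet_\cM(e,e)$.
\end{theorem}

In characteristic $0$ there is no other restriction on cohomology. By an {\it $(n+1)$-algebra} we mean a unital graded commutative algebra with a Poisson bracket of degree $-n$. For $n=1$ this is a Gerstenhaber algebra.

\begin{theorem}\label{thclass}
Let $k$ be a field of characteristic $0$, and let $H$ be a connected $(n+1)$-algebra over $k$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $H\simeq\Ext^\bullet_\cM(e,e)$ as an $(n+1)$-algebra, for a weakly compatible $n$-fold monoidal abelian category $\cM$,
\item[(ii)] the same holds for a Grothendieck category $\cM$ with exact products,
\item[(iii)] $[H^m,H]=0$ for all $m\le n-2$.
\end{itemize}
\end{theorem}

\subsection{\sc Applications and earlier work}\label{s02}
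The Main Theorem shows that the conjecture is optimal for every $n$. The free $E_{n+1}$-algebra on a complex $V$ in degrees $\ge n$ satisfies its hypothesis. Indeed, the configuration space of $s$ points in $\mathbb{R}^{n+1}$ has equivariant homotopy dimension $n(s-1)$, so the summand of weight $s\ge1$ lies in degrees $\ge n$. Hence the homology operations of $E_{n+1}$ satisfy no additional universal identity on Ext-classes of degree $\ge n$. In particular the bracket can be non-zero, so the structure does not in general extend to $E_{n+2}$.

For $n=2$ and characteristic $0$, the proof of Theorem \ref{thclass} realizes every connected $3$-algebra as the algebra $\Ext^\bullet(e,e)$ of a braided abelian category. An example is the symmetric algebra on $\mathfrak{g}[-2]$, for an arbitrary Lie algebra $\mathfrak{g}$.

Kock and To\"en [KT] proved a non-linear form of the Deligne conjecture by localizing a monoidal category and passing to the endomorphisms of its unit. Shoikhet [Sh2] carried this idea over to $n$-fold monoidal abelian categories in characteristic $0$. For $n>1$ he assumes a non-degeneracy condition, and his output is a weak Leinster $(n,1)$-algebra. The 2020 version of [Sh2] records the passage from these to $E_{n+1}$-algebras as open for $n>1$. The case $n=1$ is settled in [Sh3]; see also Lowen and Van den Bergh [LV]. Related $E_2$- and $E_3$-structures for tensor categories are constructed in [BD] and [SW].

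Our proof of Theorem \ref{thdel} follows the idea of [KT], using the theorem of [BFSV] on the homotopy type of their operad and the results of [L]. The only extra observation is that the interchange maps become invertible on the subcategory generated by the unit.

We know of no earlier version of Theorems \ref{thmain}--\ref{thclass}. The model for the Main Theorem is the theorem of Kan and Thurston [KTh] that every connected space has the homology of a group. A non-linear relative is the theorem of Fiedorowicz, Stelzer and Vogt [FSV] that $n$-fold monoidal categories model $n$-fold loop spaces. We recognize Ext-groups by the effaceability criterion of [BBD, 3.1.16]. We also use the shifted operads of [Fr1], and the description of enveloping algebras by factorization homology [F].

Two limitations should be stated. The categories we construct are large, and we claim neither rigidity nor finite length. Also, for $n\ge3$ and algebras with cohomology in degrees $1,\dots,n-2$, we obtain at the chain level a sufficient condition (Theorem \ref{threl}) and a necessary one (Theorem \ref{thvan}), but not a full classification.

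\subsection{\sc Plan of the paper}\label{s03}
Theorem \ref{thdel} is proven in Section \ref{sec1}, and Theorem \ref{thvan} in Section \ref{sec2}.

For the converse we start from the category $\Perf(A)$. It is $E_n$-monoidal and its unit has endomorphism algebra $A$, but it need not be the derived category of an abelian category. For that, every morphism $X\to Y[m]$ with $m\ge 2$ between objects of the would-be heart has to vanish on some epimorphism $I\to X$. We adjoin such objects $I$ freely, and repeat.

The difficulty is that a free construction may create Ext-groups of negative degree. They could come from new objects moving around each other. This does not happen, because the interchange maps are not inverted. They could also come from endomorphisms of the unit moving around a new object. This is measured by the factorization homology of $A$ over $S^{n-1}$, and it is here that the bound $n-2$ enters.

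Section \ref{sec3} makes this estimate and builds an operad $U$ which contains both the products and the algebra $A$. Section \ref{sec4} controls the effect of adjoining the objects $I$. These two sections are the heart of the proof, which is completed in Section \ref{sec5}. The operads in categories that we use are described in Appendix \ref{appA}, and the general facts on algebras over operads are listed in Appendix \ref{appB}.

\subsection{\sc Notations}
The grading is cohomological. A complex {\it lies in degrees $\ge a$} if $H^i=0$ for $i<a$. In a stable category, $\Hom$ denotes the complex of morphisms.

For a commutative ring or an $E_\infty$-algebra $Z$, we denote by $\cX_Z$ the symmetric monoidal $\infty$-category of small, idempotent complete, stable $Z$-linear categories. For a ring, these are the dg categories up to Morita equivalence. An ordinary category $K$ defines the object $\Perf(Z[K])$ of $\cX_Z$, so operads in categories can act on objects of $\cX_Z$. We enlarge the universe when a large category has to be treated as a small one.

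The letter $P$ stands for one of three operads in categories: $M_n$, $\Br$ or $\Sym$. Their algebras are the $n$-fold monoidal, the braided and the symmetric monoidal categories. We put $n=2$ for $\Br$ and $n=\infty$ for $\Sym$. Then $|P|\simeq E_n$ in all three cases, and $P(0)$ and $P(1)$ are points.

\section{\sc The Deligne algebra}\label{sec1}

\subsection{\sc Endomorphisms of the unit}
\begin{prop}\label{unit}
Let $\cD$ be a $P$-algebra in $\cX_k$, with unit $e$. Then the associative algebra $\End_\cD(e)$ extends to an $E_{n+1}$-algebra, naturally in $\cD$. If $A$ is an $E_{n+1}$-algebra and $P$ acts on $\cD=\Perf(A)$ through $E_n$, the result is $A$.
\end{prop}
\begin{proof}
Let $\cD_e$ be the thick subcategory generated by $e$. For $\alpha\in P(r)$ we have $\alpha(e,\dots,e)\simeq e$, and $\alpha$ is exact in each variable. Hence $\cD_e$ is a $P$-subalgebra.

An arrow $\alpha\to\beta$ of $P(r)$ acts on $(e,\dots,e)$ by an arrow of $P(0)$, which is an identity. By exactness it acts invertibly on all of $\cD_e$. By \ref{B3}, $\cD_e$ is an algebra over $|P|\simeq E_n$.

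The functor $B\mapsto(\Perf(B),B)$ is a symmetric monoidal equivalence from associative algebras to the objects of $\cX_k$ equipped with a generator [L, 4.8.5]. So $\End(e)$ is an $E_n$-algebra in associative algebras. By Dunn's additivity theorem [L, 5.1.2.2] it is an $E_{n+1}$-algebra. The last assertion holds by construction.
\end{proof}

\subsection{\sc Proof of Theorem \ref{thdel}}
We prove a more general statement, which also covers variants of Definition \ref{weak} with unbounded complexes.

\begin{theorem}\label{thquot}
Let $\cC$ be a dg category over $k$ on which $P$ acts by dg functors. Let $\cN$ be a class of objects such that a product of two objects lies in $\cN$ whenever one of the factors does. Then the endomorphism algebra of $e$ in the dg quotient $\cC/\cN$ is naturally an $E_{n+1}$-algebra.
\end{theorem}
\begin{proof}
The functor $\Perf$ from dg categories to $\cX_k$ is lax symmetric monoidal, so $\Perf(\cC)$ is a $P$-algebra. The thick subcategory generated by $\cN$ is an ideal for all the operations. By \ref{B4}, the quotient $\Perf(\cC/\cN)$ is a $P$-algebra. Apply Proposition \ref{unit}.
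\end{proof}

For Theorem \ref{thdel}, let $\cC$ be the dg category of bounded complexes over $\cE$, with the products extended by total complexes. Let $\cN$ consist of the acyclic ones. Condition (i) of Definition \ref{weak} gives the hypothesis on $\cN$, and condition (ii) identifies the endomorphism algebra with $\RHom_\cM(e,e)$. The same construction with $P=\Br$ or $P=\Sym$ defines the Deligne algebra of a braided or a symmetric category. \qed

\section{\sc Classes of low degree are central}\label{sec2}
Here we prove Theorem \ref{thvan}; we may assume $n\ge2$. Put $\cD=\Perf(\cC/\cN)$, with $\cC$ and $\cN$ as just above, and $A=\End_\cD(e)$. Let $T$ be the complex of $k$-linear endomorphisms of the functor $\id_\cD$.

\begin{lemma}\label{hh}
The complex $T$ lies in degrees $\ge0$.
\end{lemma}
\begin{proof}
By the universal properties of $\Perf$ and of the quotient, restriction to $\cE$ is fully faithful on $k$-linear exact functors out of $\cD$. So $T$ is the endomorphism complex of the functor $\cE\to\cD$. This is the totalization of a cosimplicial complex whose terms are products of the complexes
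$$
\RHom_k\bigl(\cE(X_0,X_1)\otimes^L\dots\otimes^L\cE(X_{p-1},X_p),\ \RHom_\cM(X_0,X_p)\bigr).
$$
The first argument lies in degrees $\le0$, and the second in degrees $\ge0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thvan}.}
Since $M_n(1)$ is a point, the functors $\alpha(e,-)$ for $\alpha\in M_n(2)$ are all the identity, compatibly with the arrows of $M_n(2)$. Letting $A$ act on the first argument, we get a map
$$
C_\bullet(|M_n(2)|)\otimes A\to T,\qquad |M_n(2)|\simeq S^{n-1}.
$$
Let $\lambda\in H^{i}(T)$ be the image of $[S^{n-1}]\otimes y$. Here $i=m-n+1<0$, so $\lambda=0$ by Lemma \ref{hh}.

Represent $x$ by a morphism $e\to e[d]$. Restricting natural transformations to this morphism gives a map from $T$ to
$$
T_x=\fib\bigl(A\oplus A\to A[d]\bigr),\qquad (u,v)\mapsto xu\mp vx.
$$
As $H^i(A)=H^{i-1}(A)=0$, we have $H^i(T_x)\simeq H^{m+d-n}(A)$. We compute the image of $\lambda$ in this group.

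For each $\alpha$, the naturality of $\alpha(y,-)$ with respect to $x$ is the homotopy
$$
xy\simeq\alpha(e,x)\,\alpha(y,e)\simeq\pm\alpha(y,x)\simeq\pm\alpha(y,e)\,\alpha(e,x)\simeq\pm yx .
$$
As $\alpha$ varies, these homotopies form a family of products of $y$ and $x$ parametrized by the suspension of $S^{n-1}$. The image of $\lambda$ is the value of this family on the fundamental class.

But these are the Eckmann--Hilton homotopies, by which Dunn's equivalence identifies $E_{n+1}(2)$ with the join of $E_n(2)$ and $E_1(2)=S^0$. The fundamental class of $E_{n+1}(2)\simeq S^n$ gives the bracket. Hence the image of $\lambda$ is $\pm[y,x]$, and $[y,x]=0$. \qed

\begin{remark}\label{sharp}
Let $n\ge3$. Take the free $E_{n+1}$-algebra on $y$ of degree $n-2$ and $x$ of degree $n$, and discard the weights in which a generator occurs more than once. The cohomology has the basis $1$, $y$, $x$, $yx$, $[y,x]$. This algebra is connected and has no cohomology in degrees $1,\dots,n-3$. By Theorem \ref{thvan} it is not a Deligne algebra. So the range in the Main Theorem is sharp over every field.
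\end{remark}

\section{\sc The operad of products and scalars}\label{sec3}
From now on $k$ is a field. We work in a relative setting, which is needed for Theorem \ref{thclass}. We fix the following data:
\begin{equation}\label{data}
\parbox{4.4in}{a connected $E_\infty$-algebra $Z$ over $k$, and an $E_{n+1}$-algebra $A$ over $Z$ such that the cone $\bar A$ of $Z\to A$ lies in degrees $\ge c$, where $c=\max(1,n-1)$. For $P=\Sym$ we require $A=Z$.}
\end{equation}
In Sections \ref{sec3} and \ref{sec4} we work over $Z$. Tensor products of complexes are derived and taken over $Z$, and $\cX=\cX_Z$. The reader interested only in the Main Theorem for finite $n$ may take $Z=k$.

\subsection{\sc An estimate}
We repeatedly use the skeletal filtration of the bar construction. If $B$ is an algebra and $\bar B$ is the cone of its unit, then $M\otimes_BN$ has an exhaustive increasing filtration with quotients
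\begin{equation}\label{bar}
M\otimes(\bar B[1])^{\otimes p}\otimes N,\qquad p\ge0 .
\end{equation}
Apply this over $k$ to the connected algebra $Z$. We see that if two $Z$-modules lie in degrees $\ge a$ and $\ge b$, then their tensor product over $Z$ lies in degrees $\ge a+b$.

Regard $A$ as an $E_n$-algebra in associative $Z$-algebras. For an open set $V\subset\mathbb{R}^n$, the factorization homology $\int_VA$ is then an associative algebra. It satisfies excision: a collar gluing goes to a relative tensor product [AF, Lemma 3.18]. For a configuration $w$ of points in $\mathbb{R}^n$ put
$$
B_w=\int_{\mathbb{R}^n\setminus w}A .
$$
If $w$ is obtained by placing configurations $w_1$ and $w_2$ on the two sides of a hyperplane, there is a map of algebras $B_{w_1}\otimes B_{w_2}\to B_w$. For $n=\infty$ we put $B_w=Z$.

\begin{lemma}\label{estimate}
\begin{itemize}
\item[(i)] Extension of scalars along $B_{w_1}\otimes B_{w_2}\to B_w$ takes modules in degrees $\ge0$ to modules in degrees $\ge0$.
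\item[(ii)] Each $B_w$ lies in degrees $\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $n=\infty$ is trivial.

(i) By excision, $B_w$ is the realization of the simplicial algebra $B_{w_1}\otimes A^{\otimes\bullet}\otimes B_{w_2}$. The given map is the inclusion of the $0$-simplices. Hence $B_w$, as a module over $B_{w_1}\otimes B_{w_2}$, has a filtration whose quotients are the free modules on $(\bar A[1])^{\otimes p}$. Consequently, the extension of scalars of a module $N$ has a filtration with quotients $N\otimes(\bar A[1])^{\otimes p}$. These lie in degrees $\ge0$, since $c\ge1$.

(ii) By (i) and induction on the number of points, it is enough to treat the empty configuration and a single point. In the first case $B_w=A$. For the second, put
$$
H_j=\int_{(\mathbb{R}^{j+1}\setminus0)\times\mathbb{R}^{n-j-1}}A,\qquad 0\le j\le n-1 .
$$
Then $B_w=H_{n-1}$. By excision, $H_0=A\otimes A$ and $H_j=A\otimes_{H_{j-1}}A$.

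We claim that $\bar H_j$ lies in degrees $\ge c-j$. This is clear for $j=0$. If it holds for $j-1$, then $\bar H_{j-1}[1]$ lies in degrees $\ge c-j\ge0$. So the quotients \eqref{bar} of $H_j$ with $p\ge1$ lie in degrees $\ge c-j$. The quotient with $p=0$ is $H_0$, and the claim follows. Finally, $c-(n-1)\ge0$.
\end{proof}

\subsection{\sc The construction of the operad}
We build an operad $U$ in $\cX$ whose operations are generated by those of $P$, with the algebras $B_w$ as coefficients.

Let $\Disk$ be the symmetric monoidal $\infty$-category of finite disjoint unions of $n$-cubes and rectilinear embeddings. For $n=\infty$ it is the category of finite sets. Put
$$
\cY=\Fun(\Disk^\opp,\Cat),
$$
with the Day convolution. Evaluation on the empty set is a symmetric monoidal functor $\ev\colon\cY\to\Cat$. Its left adjoint $K\mapsto K\cdot1_\cY$ is symmetric monoidal. Its right adjoint, the constant presheaf functor $\Delta$, is lax symmetric monoidal.

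Let $E_n[r]\in\cY$ be the presheaf $s\mapsto E_n(r+s)$, where embeddings act on the last $s$ cubes. Insertion into the first $r$ cubes makes $E_n[-]$ an operad in $\cY$. We have $\ev E_n[-]=E_n$. The adjoint map $E_n[-]\to\Delta E_n$ forgets the last $s$ cubes. Using the map $P\to|P|\simeq E_n$, form the fibre product of operads
\begin{equation}\label{defQ}
Q=\Delta P\times_{\Delta E_n}E_n[-] .
\end{equation}
Since $\ev Q=P$, there is a map of operads $P\cdot1_\cY\to Q$.

The $E_n$-algebra $\Perf(A)$ is a symmetric monoidal functor $\Disk\to\cX$. Together with $K\mapsto\Perf(Z[K])$, it extends to a symmetric monoidal functor $\cY\to\cX$ which preserves colimits. We define $U$ to be the image of $Q$ under this functor.

There is a map of operads $P\to U$, so every $U$-algebra is a $P$-algebra. The presheaf $Q(0)$ is represented by one cube. Hence the initial $U$-algebra is
$$
U(0)=\Perf(A),
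$$
and $P$ acts on it through $E_n$.

\subsection{\sc Free algebras}\label{sfree}
Let $\cD$ be a $U$-algebra and $S$ a set. We denote by $\cD[S]$ the $U$-algebra obtained by freely adjoining to $\cD$ objects $I_s$, $s\in S$.

We describe $U(0)[S]$, the free $U$-algebra on $S$. Let
$$
P\langle S\rangle=\coprod_r(P(r)\times S^r)/\Sigma_r
$$
be the free $P$-algebra on $S$ in ordinary categories. The map $P\to E_n$ assigns a configuration to each object $w$ of $P\langle S\rangle$, and hence an algebra $B_w$. Arrows go to paths of configurations, and so to equivalences of algebras.

The fibre of $E_n[r]\to\Delta E_n(r)$ at a configuration $w$ is the presheaf of embeddings into the complement of $w$. Its image in $\cX$ is
$$
\int_{\mathbb{R}^n\setminus w}\Perf(A)=\Perf(B_w),
$$
because $\Perf$ is symmetric monoidal and preserves sifted colimits. Let $P(r)_w$ be the fibre of $P(r)\to E_n(r)$ at $w$. Then \eqref{defQ} gives
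$$
U(r)=\colim_{w\in E_n(r)}\ \Perf(Z[P(r)_w])\otimes\Perf(B_w).
$$
After passing to ind-objects, a colimit over a space is also the limit. Together with the formula for free algebras in \ref{B1}, this gives the following description.

An object $M$ of $\Ind U(0)[S]$ is a presheaf of modules on $P\langle S\rangle$. That is, it is a family of right $B_w$-modules $M(w)$, contravariant in $w$. The object $w$ of $U(0)[S]$ satisfies $\Hom(w,M)=M(w)$. In particular,
\begin{equation}\label{homfree}
\Hom(w,v)=k[\Hom_{P\langle S\rangle}(w,v)]\otimes_kB_w .
\end{equation}
A binary operation $\alpha\in P(2)$ acts by the left adjoint of restriction. This is extension of scalars followed by left Kan extension:
\begin{equation}\label{day}
\alpha(M_1,M_2)(w)=\colim_{w\to\alpha(w_1,w_2)}\ \bigl(M_1(w_1)\otimes M_2(w_2)\bigr)\otimes_{B_{w_1}\otimes B_{w_2}}B_w .
\end{equation}
The colimit is taken over the opposite of the category of arrows $w\to\alpha(w_1,w_2)$.

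\begin{defn}
A {\it marked} algebra is a $U$-algebra $\cD$ with a set $G$ of objects. Its {\it words} are the objects $\alpha(g_1,\dots,g_r)$, where $r\ge0$, $\alpha\in P(r)$ and $g_i\in G$. We put
$$
\cD^{\ge0}=\{M\in\Ind\cD\ :\ \Hom(w,M)\text{ lies in degrees}\ge0\text{ for all words }w\}.
$$
The marked algebra is {\it good} if $\cD^{\ge0}$ contains $e$ and $G$, and is closed under the binary operations of $P$. It is {\it very good} if for every set $S$ the algebra $\cD[S]$, marked by $G$ and the objects $I_s$, is good.
\end{defn}

The subcategory $\cD^{\ge0}$ is closed under extensions and filtered colimits. In a good algebra it contains all words.

\begin{prop}\label{base}
The algebra $U(0)=\Perf(A)$, with the empty marking, is very good.
\end{prop}
\begin{proof}
By \eqref{homfree} and Lemma \ref{estimate}(ii), all words of $U(0)[S]$ lie in $U(0)[S]^{\ge0}$. By Lemma \ref{comma}, each component of the indexing category in \eqref{day} has a final object. So the colimit is a direct sum of some of its terms. If $M_1$ and $M_2$ take values in degrees $\ge0$, these terms lie in degrees $\ge0$ by Lemma \ref{estimate}(i).
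\end{proof}

\section{\sc Killing higher extensions}\label{sec4}

\subsection{\sc The construction}
For a marked algebra $(\cD,G)$, let $\cE(\cD)\subset\cD$ be the closure of the words and of $0$ under extensions. Suppose we are given a set of morphisms
$$
\xi_s\colon X_s\to Y_s[m_s],\qquad X_s,Y_s\in\cE(\cD),\quad m_s\ge2,\quad s\in S .
$$
Put $F_s=\fib(\xi_s)$. Let $\cD^+$ be the $U$-algebra obtained from $\cD$ by freely adjoining objects $I_s$ together with morphisms
$$
f_s\colon I_s\to F_s .
$$
Thus a map out of $\cD^+$ is a map out of $\cD$ together with, for each $s$, an object over the image of $F_s$. The composite $I_s\to F_s\to X_s$ kills $\xi_s$. Let $K_s$ be its fibre. We mark $\cD^+$ by $G$ and the objects $K_s$.

\begin{klemma}\label{key}
If $\cD$ is very good, then so is $\cD^+$. The functor $\cD\to\cD^+$ is fully faithful, and its extension to ind-objects takes $\cD^{\ge0}$ to $(\cD^+)^{\ge0}$.
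\end{klemma}

We prove it by comparing $\cD^+$ with $\cD[S]$, where the objects $I_s$ are adjoined without the morphisms $f_s$.

\subsection{\sc Three functors}
The universal properties define the following maps of $U$-algebras under $\cD$. We omit the index $s$.
\begin{itemize}
\item $j\colon\cD[S]\to\cD^+$ sends $I$ to $I$.
\item $L\colon\cD^+\to\cD[S]$ sends $f$ to the projection $I\oplus F\to F$.
\item $\rho\colon\cD^+\to\cD[S]$ sends $f$ to the zero map $I\to F$.
\end{itemize}
We use the same letters for their extensions to ind-objects. Since $\fib(F\to X)=Y[m-1]$, we have
\begin{equation}\label{LK}
L(K)=I\oplus Y[m-1],\qquad\rho(K)=I\oplus X[-1].
\end{equation}
By \ref{B5}, $\cD[S]$ is the orthogonal direct sum of subcategories $\cD[S]_t$, $t\ge0$, and $\cD[S]_0=\cD$. The weight $t$ counts the objects $I_s$ in a word. We write $\rho_tM$ for the component of $\rho M$ of weight $t$.

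\begin{lemma}\label{adj}
The functor $L$ is left adjoint to $j$.
\end{lemma}
\begin{proof}
By \ref{B2}, the arrow category of a $U$-algebra is a $U$-algebra. Therefore a natural transformation between maps of algebras can be defined by specifying it on generators. We take all transformations to be the identity on $\cD$.

Define $\epsilon\colon Lj\to\id$ by the projection $I\oplus F\to I$. Define $\eta\colon\id\to jL$ by
$$
(\id,f)\colon I\to I\oplus F,
$$
which is a morphism over $F$.

The composite $j\epsilon\circ\eta j$ is the identity on $I$. The composite $\epsilon L\circ L\eta$, evaluated on $I$, is the endomorphism $(a,b)\mapsto(a,b,b)\mapsto(a,b)$ of $I\oplus F$, so it is also the identity. Both composites are given by maps of algebras into arrow categories, in which the invertible arrows form a subalgebra. Being invertible on the generators, they are invertible everywhere. Hence $\eta$ is the unit of an adjunction.
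\end{proof}

\begin{lemma}\label{filt}
Every $M\in\Ind\cD^+$ has an exhaustive filtration $M_{\le0}\to M_{\le1}\to\cdots$ with quotients $j(\rho_tM)$.
\end{lemma}
\begin{proof}
By \ref{B2}, the filtered objects of $\cD^+$ form a $U$-algebra. Define a map $\Phi$ from $\cD^+$ to this algebra as follows. The objects of $\cD$ enter the filtration at stage $0$, and $I$ enters at stage $1$. Then $f$ is a morphism of filtered objects, so $\Phi$ is well defined.

The colimit of the filtration and the associated graded object are maps of $U$-algebras. The composite of $\Phi$ with the colimit is the identity on generators, and hence is the identity. The composite of $\Phi$ with the associated graded puts $I$ in weight $1$ and sends $f$ to zero. Hence it is $M\mapsto(j\rho_tM)_{t\ge0}$. Both statements extend to ind-objects.
\end{proof}

\begin{lemma}\label{detect}
An object $M\in\Ind\cD^+$ lies in $(\cD^+)^{\ge0}$ if and only if $\rho M$ lies in $\cD[S]^{\ge0}$.
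\end{lemma}
\begin{proof}
Let $w$ be a word of $\cD^+$, and suppose that exactly $t$ of its entries are of the form $K_s$. For a subset $J$ of these entries, define an object $w_J$ of $\cD[S]$ by replacing $K_s$ with $I_s$ at the entries in $J$, and with $Y_s[m_s-1]$ at the remaining ones. By \eqref{LK},
$$
Lw=\bigoplus_Jw_J ,
$$
and $w_J$ has weight $|J|$. The object $w$ is compact. So, by Lemmas \ref{adj} and \ref{filt}, the complex $\Hom(w,M)$ has a finite increasing filtration with quotients
\begin{equation}\label{quot}
\bigoplus_{|J|=p}\Hom_{\cD[S]}(w_J,\rho_pM),\qquad 0\le p\le t .
\end{equation}
For $|J|=t$, the object $w_J$ is a word of $\cD[S]$, and every word of weight $t$ arises in this way. For $|J|<t$, it is an iterated extension of objects $v[q]$, where $v$ is a word and $q\ge1$. This is because $Y_s\in\cE(\cD)$ and $m_s\ge2$.

If $\rho M\in\cD[S]^{\ge0}$, all the quotients \eqref{quot} lie in degrees $\ge0$. Hence $M\in(\cD^+)^{\ge0}$.

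Conversely, let $M\in(\cD^+)^{\ge0}$. We show by induction on $t$ that $\rho_tM\in\cD[S]^{\ge0}$. It is enough to test this on words of weight $t$. By the induction hypothesis, the quotients \eqref{quot} with $p<t$ lie in degrees $\ge1$. So the quotient with $p=t$ is the cone of a map from a complex in degrees $\ge1$ to the complex $\Hom(w,M)$, which lies in degrees $\ge0$. Such a cone lies in degrees $\ge0$.
\end{proof}

\subsection{\sc Proof of Key-lemma \ref{key}}
The algebra $\cD[S]$ is good, and $\rho$ commutes with the operations. By Lemma \ref{detect}, $(\cD^+)^{\ge0}$ is closed under the binary operations.

The restriction of $\rho$ to $\cD$ is the inclusion of the summand of weight $0$. This inclusion takes $\cD^{\ge0}$ to $\cD[S]^{\ge0}$. So $\cD^{\ge0}$ is mapped to $(\cD^+)^{\ge0}$; in particular the latter contains $e$ and $G$. It also contains $K_s$, because $\rho K_s=I_s\oplus X_s[-1]$ lies in $\cD[S]^{\ge0}$. Thus $\cD^+$ is good.

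For any set $S'$, the algebra $\cD[S']$ is very good and $\cD^+[S']=(\cD[S'])^+$. So $\cD^+[S']$ is good by the same argument, and $\cD^+$ is very good.

Finally, for $M,N\in\cD$, Lemma \ref{adj} gives
$$
\Hom_{\cD^+}(M,jN)=\Hom_{\cD[S]}(LM,N)=\Hom_\cD(M,N).\eqno\qed
$$

\section{\sc The realization theorem}\label{sec5}
We prove the following relative form of the Main Theorem.

\begin{theorem}\label{threl}
Let $Z$ and $A$ be as in \eqref{data}. There is a $k$-linear Grothendieck category $\cM$ with an action of $P$, such that the products are exact and commute with direct sums in each variable, and the Deligne algebra of $\cM$ is equivalent to $A$ as an $E_{n+1}$-algebra over $k$.
\end{theorem}

Theorem \ref{thmain} follows by taking $Z=k$ for $P=M_n$ and for $P=\Br$, and $Z=A$ for $P=\Sym$.

\subsection{\sc The limit category}
Start with $\cD_0=\Perf(A)$ and the empty marking. Define $\cD_{i+1}=\cD_i^+$, using all morphisms $X\to Y[m]$ with $X,Y\in\cE(\cD_i)$ and $m\ge2$, up to equivalence. Put $\cD=\colim\cD_i$, marked by the union of the markings, and put $\cE=\cE(\cD)$.

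By Proposition \ref{base} and Key-lemma \ref{key}, all $\cD_i$ are good, and the functors $\iota_i\colon\cD_i\to\cD$ are fully faithful. By Proposition \ref{unit},
\begin{equation}\label{endA}
\End_\cD(e)\simeq A\quad\text{as $E_{n+1}$-algebras.}
\end{equation}

A morphism $X'\to X$ in $\cE$ is called a {\it cover} if its fibre lies in $\cE$. Covers are closed under composition.

\begin{lemma}\label{limit}
The marked algebra $\cD$ is good. For $X,Y\in\cE$ and $m\ge1$, every morphism $X\to Y[m]$ vanishes on some cover of $X$.
\end{lemma}
\begin{proof}
Every word of $\cD$ belongs to some $\cD_l$. Hence Key-lemma \ref{key} shows that $\iota_i$ takes $\cD_i^{\ge0}$ to $\cD^{\ge0}$. In particular $\cD^{\ge0}$ contains all words.

Let $\iota_i^R$ be the right adjoint of $\iota_i$ on ind-objects. If $M\in\cD^{\ge0}$, then $\iota_i^RM\in\cD_i^{\ge0}$, and $M$ is the filtered colimit of the objects $\iota_i\iota_i^RM$. So for $M_1,M_2\in\cD^{\ge0}$ and $\alpha\in P(2)$, the object
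$$
\alpha(M_1,M_2)=\colim_i\ \iota_i\,\alpha(\iota_i^RM_1,\iota_i^RM_2)
$$
lies in $\cD^{\ge0}$. This proves the first claim.

For $m=1$, the fibre of $X\to Y[1]$ is a cover of $X$. For $m\ge2$, the morphism is some $\xi_s$ at a finite stage. Then $I_s$ is an extension of $X$ by the word $K_s$, so $I_s\to X$ is a cover. It kills $\xi_s$.
\end{proof}

\subsection{\sc The abelian category}
Let $\cD^{\le0}\subset\Ind\cD$ be generated by the words under colimits and extensions. Then $(\cD^{\le0},\cD^{\ge0})$ is an accessible $t$-structure [L, 1.4.4.11]. Since $\cD^{\ge0}$ is closed under filtered colimits, the heart $\cM$ is a Grothendieck category [L, 1.3.5.23]. It contains $\cE$.

The operations of $P$ preserve $\cD^{\le0}$, because they preserve words and commute with colimits in each variable. They preserve $\cD^{\ge0}$ by Lemma \ref{limit}. Hence they preserve $\cM$. On $\cM$ they are exact and commute with direct sums in each variable.

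\begin{lemma}\label{ext}
For $X\in\cE$, $N\in\cM$ and $m\ge0$, the natural map $\Ext^m_\cM(X,N)\to H^m\Hom(X,N)$ is bijective.
\end{lemma}
\begin{proof}
Call an object $N\in\Ind\cD$ {\it effaceable} if every morphism $X\to N[m]$, with $X\in\cE$ and $m\ge1$, vanishes on some cover of $X$. Words are effaceable by Lemma \ref{limit}.

Effaceable objects are closed under the shift $[1]$. They are closed under extensions, since covers can be composed. They are closed under direct sums, since the objects of $\cE$ are compact. Hence they are closed under colimits, and all objects of $\cD^{\le0}$ are effaceable.

Let $N$ be an injective object of $\cM$. We show by induction on $m\ge1$ that $H^m\Hom(X,N)=0$ for all $X\in\cE$. A given class vanishes on a cover $X'\to X$, with fibre $X''\in\cE$. So it comes from $H^{m-1}\Hom(X'',N)$. For $m>1$ this group is zero. For $m=1$, every map $X''\to N$ extends along the monomorphism $X''\to X'$, so the class is again zero.

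The map in the statement is thus a morphism of $\delta$-functors in $N$, which is bijective for $m=0$, and both functors vanish on injectives for $m>0$. Therefore it is an isomorphism.
\end{proof}

\subsection{\sc Proof of Theorem \ref{threl}}
Restrict scalars from $Z$ to $k$. The full subcategory of $\Ind\cD$ on the objects of $\cM$ is a $P$-algebra in categories enriched over the derived category of $k$. Its morphism complexes lie in degrees $\ge0$.

Apply to these complexes the lax symmetric monoidal functor $\tau^{\le0}$. The result is the ordinary $k$-linear category $\cM$, together with a $P$-algebra structure and a map of $P$-algebras $\cM\to\Ind\cD$. So $\cM$ is an $n$-fold monoidal, braided or symmetric category, according to the choice of $P$ (see Appendix \ref{appA}).

By the universal property of $\Perf$, this map extends to a map of $P$-algebras $K^b(\cM)\to\Ind\cD$. It takes short exact sequences to exact triangles, and so it kills the acyclic complexes. By \ref{B4}, it induces a map of $P$-algebras
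$$
D^b(\cM)\to\Ind\cD .
$$
Proposition \ref{unit} then gives a map of $E_{n+1}$-algebras from the Deligne algebra of $\cM$ to $\End_\cD(e)$. It is a quasi-isomorphism by Lemma \ref{ext}, and its target is $A$ by \eqref{endA}. \qed

\subsection{\sc Proof of Theorem \ref{thclass}}
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Theorem \ref{thvan}.

Assume (iii). Let $Z\subset H$ be the unital subalgebra generated by the elements of degree $\le n-2$. It is a connected graded commutative algebra. By the Leibniz rule it is central, so the bracket of $H$ is $Z$-bilinear. Thus $H$, with zero differential, is an $(n+1)$-algebra in dg $Z$-modules. The quotient $H/Z$ lies in degrees $\ge\max(1,n-1)$.

The unital operad $E_{n+1}$ is formal over $\mathbb{Q}$; see [Fr2] for $n=1$ and [FW] for $n\ge2$. Hence $H$ defines an $E_{n+1}$-algebra $A$ over $Z$ whose cohomology is the $(n+1)$-algebra $H$. The pair $(Z,A)$ satisfies \eqref{data}, and Theorem \ref{threl} gives (ii). For $n=2$ we may apply it with $P=\Br$, which gives the braided statement of Section \ref{s02}. \qed

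\appendix

\section{\sc The three operads}\label{appA}
An $n$-fold monoidal category [BFSV] has $n$ strict monoidal products with a common unit. For $i<j$ it has natural maps
$$
(A\otimes_jB)\otimes_i(C\otimes_jD)\to(A\otimes_iC)\otimes_j(B\otimes_iD),
$$
subject to unit, associativity and hexagon axioms. These categories are the algebras over an operad $M_n$ in posets. The elements of $M_n(r)$ are the expressions in the $n$ products in which each of the letters $1,\dots,r$ occurs once. Restricting an expression to two of its letters gives either $a\otimes_ib$ or $b\otimes_ia$, for some $i$. We use two results of [BFSV].
\begin{itemize}
\item {\it Coherence} (Theorem 3.6). One has $w\le w'$ if and only if, whenever $w$ restricts to $a\otimes_ib$, the expression $w'$ restricts either to $a\otimes_jb$ with $j\ge i$, or to $b\otimes_ja$ with $j>i$.
\item {\it Homotopy type} (Theorem 3.14). The operad $|M_n|$ is equivalent to the little $n$-cubes operad.
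\end{itemize}

The operads $\Br$ and $\Sym$ are operads in groupoids. In both, the objects of arity $r$ are the orderings of $r$ letters. The arrows of $\Br(r)$ are the braids inducing the given permutation. In $\Sym(r)$ there is exactly one arrow between any two objects. One has $|\Br|\simeq E_2$ and $|\Sym|\simeq E_\infty$; see [Fr2].

In all three cases $\Sigma_r$ acts freely on the objects of $P(r)$, and these objects are composites of the binary operations and the unit. In the $\infty$-categorical sense, a $P$-algebra structure on an ordinary category is a pseudo-algebra structure. Every pseudo-algebra is equivalent to a strict one [Pw], so we do not distinguish between them.

\begin{lemma}\label{comma}
Let $\alpha\in P(2)$ and $w\in P\langle S\rangle$. Each connected component of the category of arrows $w\to\alpha(w_1,w_2)$ has an initial object.
\end{lemma}
\begin{proof}
Let $P=M_n$. An arrow identifies the letters of its source and of its target. So it determines a partition of the letters of $w$ into two sets $J_1$ and $J_2$, and this partition is constant on components. By coherence, the arrow factors uniquely through $\alpha(w|_{J_1},w|_{J_2})$. This is the initial object.

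For $P=\Br$ or $P=\Sym$, the category in question is a groupoid. Its automorphism groups are trivial, because juxtaposition of two braids, or of two permutations, is an injective homomorphism.
\end{proof}

\section{\sc Algebras over operads in $\infty$-categories}\label{appB}
We use operads in a symmetric monoidal $\infty$-category, and algebras over them, in the sense of [H]. The categories $\cX=\cX_Z$ and $\cY$ are presentable, and their tensor products preserve colimits in each variable. Let $U$ be an operad in $\cX$. The following standard facts are used in the paper.

\subsection{\sc Free algebras}\label{B1}
Lax symmetric monoidal functors carry operads to operads and algebras to algebras. Limits of operads are computed arity by arity. The category of $U$-algebras is presentable, and sifted colimits in it are computed in $\cX$. The free algebra on $\cC\in\cX$ is $\bigoplus_r(U(r)\otimes\cC^{\otimes r})_{h\Sigma_r}$. In particular, the initial algebra is $U(0)$.

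\subsection{\sc Arrows, filtrations and gradings}\label{B2}
If $\cD$ is a $U$-algebra and $\cC$ is a commutative algebra in $\cX$, then $\cD\otimes\cC$ is a $U$-algebra, naturally in $\cC$. We apply this to three choices of $\cC$: arrows of perfect complexes, with the pointwise product; perfect complexes with a finite increasing filtration; and finitely graded perfect complexes. The last two carry the Day convolution. The source and the target of an arrow, the colimit of a filtration, and the associated graded object are symmetric monoidal functors. So they give maps of $U$-algebras.

\subsection{\sc Endomorphism operads}\label{B3}
A $P$-algebra structure on $\cD$ is the same as a map from $P$ to the endomorphism operad $r\mapsto\Fun(\cD^{\otimes r},\cD)$, see [H]. So a full subcategory closed under the operations is a subalgebra. The functor $K\mapsto|K|$ is left adjoint to the inclusion of spaces into $\Cat$, and it preserves finite products. Hence the $P$-algebras on which all arrows of $P$ act invertibly are the same as the $|P|$-algebras.

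\subsection{\sc Quotients}\label{B4}
Consider pairs $(\cD,\cN)$, where $\cN$ is a thick subcategory of $\cD$. In the tensor product of two pairs, the subcategory is generated by $\cN\otimes\cD'$ and $\cD\otimes\cN'$. The idempotent completion of the Verdier quotient is a symmetric monoidal functor from pairs to $\cX$. It is left adjoint to the symmetric monoidal functor $\cD\mapsto(\cD,0)$; compare [NS, I.3].

Consequently, the quotient of a $P$-algebra by an ideal is a $P$-algebra. It is initial among the $P$-algebras under $\cD$ in which the ideal vanishes.

\subsection{\sc Weights}\label{B5}
The algebra $\cD[S]$ can be computed in $\mathbb{N}$-graded objects of $\cX$, with $U$ and $\cD$ in weight $0$ and the new objects in weight $1$. The direct sum of the components and the projection to weight $0$ are both symmetric monoidal and preserve colimits. Therefore $\cD[S]=\bigoplus_t\cD[S]_t$ and $\cD[S]_0=\cD$. As for any direct sum in $\cX$, there are no morphisms between different summands.

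\begin{thebibliography}{BFSV}
\bibitem[AF]{AF} D. Ayala, J. Francis, Factorization homology of topological manifolds, {\it J. Topol.} 8 (2015).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, {\it Ast\'erisque} 100 (1982).
\bibitem[BD]{BD} M. Batanin, A. Davydov, Cosimplicial monoids and deformation theory of tensor categories, {\it J. Noncommut. Geom.} 17 (2023).
\bibitem[BFSV]{BFSV} C. Balteanu, Z. Fiedorowicz, R. Schw\"anzl, R. Vogt, Iterated monoidal categories, {\it Adv. Math.} 176 (2003).
\bibitem[F]{F} J. Francis, The tangent complex and Hochschild cohomology of $E_n$-rings, {\it Compos. Math.} 149 (2013).
\bibitem[Fr1]{Fr1} B. Fresse, {\it Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem[Fr2]{Fr2} B. Fresse, {\it Homotopy of operads and Grothendieck--Teichm\"uller groups}, Parts 1 and 2, AMS, 2017.
\bibitem[FSV]{FSV} Z. Fiedorowicz, M. Stelzer, R. Vogt, Homotopy colimits of algebras over Cat-operads and iterated loop spaces, {\it Adv. Math.} 248 (2013).
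\bibitem[FW]{FW} B. Fresse, T. Willwacher, The intrinsic formality of $E_n$-operads, {\it J. Eur. Math. Soc.} 22 (2020).
\bibitem[H]{H} R. Haugseng, Algebras for enriched $\infty$-operads, arXiv:1909.00042.
\bibitem[KT]{KT} J. Kock, B. To\"en, Simplicial localization of monoidal structures, and a non-linear version of Deligne's conjecture, {\it Compos. Math.} 141 (2005).
\bibitem[KTh]{KTh} D. Kan, W. Thurston, Every connected space has the homology of a $K(\pi,1)$, {\it Topology} 15 (1976).
\bibitem[L]{L} J. Lurie, {\it Higher Algebra}, 2017.
\bibitem[LV]{LV} W. Lowen, M. Van den Bergh, The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category, {\it Int. Math. Res. Not.} (2022).
\bibitem[NS]{NS} T. Nikolaus, P. Scholze, On topological cyclic homology, {\it Acta Math.} 221 (2018).
\bibitem[Pw]{Pw} A. J. Power, A general coherence result, {\it J. Pure Appl. Algebra} 57 (1989).
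\bibitem[Sh1]{Sh1} B. Shoikhet, Monoidal cofibrant resolutions of dg algebras, arXiv preprint, 2011.
\bibitem[Sh2]{Sh2} B. Shoikhet, Differential graded categories and Deligne conjecture, arXiv:1303.2500, version of 2020.
\bibitem[Sh3]{Sh3} B. Shoikhet, Graded Leinster monoids and generalized Deligne conjecture for 1-monoidal abelian categories, arXiv:1504.02552.
\bibitem[SW]{SW} C. Schweigert, L. Woike, Homotopy invariants of braided commutative algebras and the Deligne conjecture for finite tensor categories, arXiv:2204.09018.
\end{thebibliography}

\end{document}
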